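\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Decomposing Common Agency in One Step}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the decomposition theorem of \citet{feng2026}. The theorem says that solutions to the principals' separate screening problems form a perfect Bayesian equilibrium in menus whenever they admit a utility-preserving recombination. The original proof builds one agent strategy for each principal, removes the agent's randomization through an auxiliary maximization, and then merges the strategies. All three operations can be dropped by fixing a single pure strategy for the agent at the start. What remains is one revealed-preference inequality. The same inequality yields Feng's best-response lemma, the converse under non-indifference, and both versions of the theorem with outside options.
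\end{abstract}

\section{Introduction}

When several principals deal with one privately informed agent, the value of each principal's offer depends on what the others are offering. By the \emph{menu theorem} (\citealp{peters2001}; \citealp{ms2002}), such competition can be studied as a game in which principals post sets of outcomes and the agent picks one item from each. Verifying an equilibrium of that game still means ruling out every alternative set.

\citet{feng2026} turns this verification into mechanism design for the case where no principal cares directly about a rival's outcome. Each principal screens an agent whose preferences are given by an \textbf{indirect utility}, which already accounts for the best use of the rivals' menus. The main theorem, Proposition 1 of that paper, states that the ranges of mutually optimal screening mechanisms are equilibrium menus, provided that they satisfy a tie-breaking condition called \textbf{utility-preserving recombination} (UPR).

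I prove this theorem directly, with no intermediate lemma. The starting point is that the theorem asks only for \emph{some} supporting strategy of the agent. Although the game lets her randomize, we may therefore give her a pure strategy, and we may do so before looking at any principal's incentives. On the equilibrium path she makes the choice that UPR supplies. Elsewhere she makes any optimal choice. If type $t$ chooses the profile $y(t)$ after a deviation by principal $i$, then the agent's utility $V$ and her indirect utility $v_i$ satisfy
\[
v_i(y_i(t),t)\;\ge\;V(y(t),t)\;\ge\;v_i(y_i(s),t)\qquad\text{for all types }t,s.
\]
So the deviator's allocation $y_i$ is feasible in her screening problem, and it cannot beat the solution.

\paragraph{Related literature.} The theorem, the UPR condition, and the companion results reproved below are due to \citet{feng2026}, whose proof is the only other one I know. The inequality above is the usual argument for the revelation principle \citep{myerson1979}. Its use for one principal's best response, with the rival's offer held fixed, goes back at least to \citet{ms2001}, who treat two principals, discrete types, and pure agent strategies. Feng describes that argument informally after Lemma 1, and checks the same constraints in the proofs of Lemma 1 and Proposition 10. I claim no novelty for it. Feng notes that the reasoning of Martimort and Stole does not carry over directly to an agent who randomizes. The point of the present paper is that the pure-strategy argument nevertheless proves the whole theorem, so the constructions surrounding it can be removed.

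Several other papers study when simple mechanisms withstand richer deviations. \citet{peters2003} shows that pure-strategy equilibria in take-it-or-leave-it contracts survive deviations to menus. \citet{pc2010} obtain truthful mechanisms by having the agent also report her dealings with other principals. The freedom to choose the agent's off-path behavior arbitrarily is related to the strong robustness of \citet{ep1999} and \citet{han2007}. None of these results is used in the proofs.

\medskip
Section \ref{sec:setup} describes the game. Section \ref{sec:main} states the theorem, compares the two proofs, and gives the companion results. Section \ref{sec:conclusion} closes the paper. The proof of the theorem is in Appendix \ref{app:main}, and the other proofs follow it.

\section{Setup}\label{sec:setup}

The model is that of \citet{feng2026}. Principals $i=1,\dots,n$ face one agent, whose private type $t\in T$ is drawn from a given distribution. Principal $i$ controls an outcome $o_i\in O_i$ and has utility $u_i(o_i,t)$. The agent has utility $V(o,t)$, where $o=(o_1,\dots,o_n)$. All players maximize expected utility. Feng also takes $T$ and $O_i$ to be compact and $V$ to be continuously differentiable in $t$, but the proof does not use this.

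The principals simultaneously post nonempty menus $M_i\subseteq O_i$. I identify a menu profile with the product $M=\prod_i M_i$, and write $(D,M_{-i})$ for the profile in which $D$ replaces $M_i$. The agent's strategy assigns a lottery $\sigma_A(M,t)$ over outcome profiles to each menu profile and type. Her optimal choices are
\[
B(M,t):=\argmax_{o\in M}V(o,t).
\]

\begin{definition}\label{def:pbe}
A pair $(M^*,\sigma_A)$ is a pure-menu \textbf{perfect Bayesian equilibrium} (PBE) if:
\begin{enumerate}
\item\label{c:agent} $\supp\sigma_A(M,t)\subseteq B(M,t)$ for every $M$ and $t$;
\item\label{c:principal} for every $i$, the menu $M_i^*$ maximizes
$\mathbb E_t\,\mathbb E_{o\sim\sigma_A((D,M^*_{-i}),t)}[u_i(o_i,t)]$
over all menus $D$.
\end{enumerate}
\end{definition}

This is Feng's Definition 1 for principals who play pure menus. Condition \ref{c:principal} also excludes profitable mixed deviations, by averaging.

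I keep two conventions of the source. First, the agent's maxima exist, so $B(M,t)\neq\emptyset$. Feng assumes this in the footnote to Definition 2, and condition \ref{c:agent} cannot hold without it. Second, the expectations that appear are taken to exist. Both conventions are automatic in finite models. For infinite models, Appendix \ref{app:meas} shows that the theorem also holds when the admissible menus are restricted and measurability is required explicitly.

\section{Reduction to Screening Problems}\label{sec:main}

\begin{definition}
The agent's \textbf{indirect utility} at principal $i$, given the rivals' menus $M_{-i}$, is
\[
v_i(o_i,t\mid M_{-i}):=\max_{o_{-i}\in M_{-i}}V(o_i,o_{-i},t).
\]
A \textbf{response} to a menu profile $M$ is a map $x:T\to M$ with $x(t)\in B(M,t)$ for all $t$.
\end{definition}

For a direct mechanism $\phi:T\to O_i$, write $U_i(\phi):=\mathbb E_t[u_i(\phi(t),t)]$. Principal $i$'s screening problem against $M_{-i}$ is
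\begin{equation}\label{P}\tag{P}
\max_{\phi:T\to O_i}U_i(\phi)
\quad\text{s.t.}\quad
v_i(\phi(t),t\mid M_{-i})\ge v_i(\phi(s),t\mid M_{-i})\quad\forall\,t,s\in T.
\end{equation}

\subsection{Constructing PBE}

\begin{proposition}[\citealp{feng2026}, Proposition 1]\label{prop:main}
Let $\phi_1^*,\dots,\phi_n^*$ be direct mechanisms, with ranges $M_i^*:=\phi_i^*(T)$. Suppose that each $\phi_i^*$ solves \eqref{P} against $M^*_{-i}$, and that
\begin{equation}\label{UPR}\tag{UPR}
\text{for every $t$, some $o^t\in B(M^*,t)$ satisfies $u_i(o_i^t,t)=u_i(\phi_i^*(t),t)$ for all $i$.}
\end{equation}
Then there is a strategy $\sigma_A$ such that $(M^*,\sigma_A)$ is a PBE. It can be taken to be pure.
\end{proposition}

Two facts drive the result. No deviation pays a principal more than the value of \eqref{P}, and \eqref{UPR} pays all principals their values at once.

\medskip\noindent\textbf{Which steps are removed?} The proof in Appendices A.1 and A.2 of \citet{feng2026} has three components that have no counterpart here.
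\begin{enumerate}
\item \emph{One strategy per principal.} Feng first uses the incentive constraints on $\phi_i^*$ to extend it to an optimal agent strategy $\sigma_A^i$. In general none of these $n$ strategies is the one played in equilibrium. I do not construct them, and I never use the incentive constraints on $\phi_i^*$.
\item \emph{Removing randomization.} After a deviation, Feng's agent may choose a lottery, whereas \eqref{P} ranges over deterministic mechanisms. Feng bridges the gap by maximizing $u_i(\cdot,t)$ over the support of each type's lottery and comparing the resulting mechanism with the deviation. This requires a further family of maxima to be attained. With a pure strategy, the deviator's allocation is already a deterministic mechanism.
\item \emph{Merging the strategies.} The statement of Feng's Lemma 1 gives a different strategy for each principal, which is not enough for an equilibrium. Feng therefore returns to its proof to show that only the on-path payoff matters, and then substitutes a common strategy. Here there is one strategy throughout.
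\end{enumerate}
No new step replaces them. The two proofs share the on-path choice $o^t$ and the check of the deviator's incentive constraints, and these now make up the entire argument.

\begin{remark}
The proof does not use the fact that the menus are ranges of the mechanisms. It shows that any menu profile $M$ is part of a PBE if it has a response $x$ such that each $x_i$ solves \eqref{P} against $M_{-i}$. Such menus may contain items that no type selects.
\end{remark}

Feng's best-response lemma is no longer an input. It follows from the same inequality.

\begin{corollary}[\citealp{feng2026}, Lemma 1]\label{cor:br}
Let $\phi_i^*$ solve \eqref{P} against arbitrary menus $M_{-i}$. Then $\phi_i^*(T)$ is a best reply to $M_{-i}$ under some agent strategy satisfying condition \ref{c:agent} of Definition \ref{def:pbe}.
\end{corollary}

\subsection{Characterizing PBE}

Call a menu profile \textbf{induced} if it consists of the ranges of mechanisms satisfying the hypotheses of Proposition \ref{prop:main}. Say that \textbf{non-indifference} holds if $V(\cdot,t)$ is injective for every $t$. In that case each $M$ has exactly one response $x^M$, so the agent has exactly one optimal strategy $\sigma_A$.

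\begin{proposition}\label{prop:converse}
Assume non-indifference.
\begin{enumerate}
\item $(M,\sigma_A)$ is a PBE if and only if each $x_i^M$ solves \eqref{P} against $M_{-i}$.
\item The menu profile $M$ of a PBE is induced if and only if $x_i^M(T)=M_i$ for every $i$.
\end{enumerate}
\end{proposition}

Part 2 is Feng's Proposition 2. Part 1 also covers equilibria that rely on unchosen items, which Feng calls strategic shields.

\subsection{Outside Options}

Let $\underline o_i$ stand for not contracting with principal $i$, and let $\underline o=(\underline o_1,\dots,\underline o_n)$. The agent now chooses from a larger set $C(M)$, and $B(M,t)$ denotes her optimal choices in that set.
\begin{itemize}
\item Under \emph{delegated} common agency, $\underline o_i\in O_i$ and $C(M)=\prod_j(M_j\cup\{\underline o_j\})$. Indirect utility is computed from these enlarged menus.
\item Under \emph{intrinsic} common agency, $\underline o_i$ is an extra symbol, ``quit,'' which mechanisms may assign but menus do not contain. Here $C(M)=M\cup\{\underline o\}$ and $V(\underline o,t)=v_i(\underline o_i,t\mid M_{-i})=0$. An indifferent agent participates, so $\underline o$ is deleted from $B(M,t)$ whenever there is another maximizer. Menus may be empty, with $\max\emptyset=-\infty$.
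\end{itemize}
In both cases, \eqref{P} acquires the participation constraint
\begin{equation}\label{IR}\tag{IR}
v_i(\phi(t),t\mid M_{-i})\ge v_i(\underline o_i,t\mid M_{-i})\qquad\forall\,t\in T.
\end{equation}

\begin{proposition}\label{prop:outside}
With these changes, Proposition \ref{prop:main} holds under delegated common agency. It also holds under intrinsic common agency, with $M_i^*:=\phi_i^*(T)\setminus\{\underline o_i\}$.
\end{proposition}

Feng's conditions UPR-D and UPR-I each imply the corresponding form of \eqref{UPR}. The result therefore contains Feng's Proposition 4, which is stated for type-independent $u_i$.

\section{Conclusion}\label{sec:conclusion}

Feng's decomposition theorem follows from one application of revealed preference, once the agent has been given a pure strategy. The screening value caps what a principal can earn by deviating, and UPR lets all principals earn their caps together. The work in any application lies in finding mechanisms that satisfy these hypotheses, since each screening problem depends on the solutions to the others.

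\appendix

\section{Proofs for the Reduction}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

\begin{proof}
Choose a response $x^M$ to each menu profile $M$, taking $x^{M^*}(t):=o^t$ from \eqref{UPR}. Let $\sigma_A(M,t)$ select $x^M(t)$ with certainty. Then condition \ref{c:agent} of Definition \ref{def:pbe} holds.

Fix a principal $i$ and a menu $D$, and let $y$ be the chosen response to $(D,M^*_{-i})$. For all $t,s\in T$,
\begin{equation}\label{eq:key}
v_i(y_i(t),t\mid M^*_{-i})\;\ge\;V(y(t),t)\;\ge\;v_i(y_i(s),t\mid M^*_{-i}).
\end{equation}
The first inequality holds because $y_{-i}(t)\in M^*_{-i}$. The second holds because $y(t)$ maximizes $V(\cdot,t)$ on $D\times M^*_{-i}$, which contains $\{y_i(s)\}\times M^*_{-i}$. Thus $y_i$ is feasible in \eqref{P}. By the optimality of $\phi_i^*$ and then \eqref{UPR},
\begin{equation}\label{eq:payoff}
U_i(y_i)\;\le\;U_i(\phi_i^*)\;=\;U_i(x_i^{M^*}).
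\end{equation}
The left side is principal $i$'s payoff from $D$, and the right side is her payoff from $M_i^*$. This is condition \ref{c:principal}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:br}}

\begin{proof}
I first show that, for any $M_{-i}$,
\begin{equation}\label{eq:lift}
\text{every $\phi$ feasible in \eqref{P} is the $i$th coordinate of a response to $(\phi(T),M_{-i})$.}
\end{equation}
Pick $z(t)\in M_{-i}$ attaining $v_i(\phi(t),t\mid M_{-i})$. For all $s\in T$ and $o_{-i}\in M_{-i}$,
\[
V(\phi(t),z(t),t)=v_i(\phi(t),t\mid M_{-i})\ge v_i(\phi(s),t\mid M_{-i})\ge V(\phi(s),o_{-i},t),
\]
so $(\phi,z)$ is the required response.

Let the agent use such a response for $\phi_i^*$ at $(\phi_i^*(T),M_{-i})$, and any response elsewhere. The menu $\phi_i^*(T)$ then pays $U_i(\phi_i^*)$. Inequality \eqref{eq:key} is valid for arbitrary rival menus, so any other menu yields a feasible mechanism and pays no more.
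\end{proof}

\subsection{Proof of Proposition \ref{prop:converse}}

\begin{proof}
Responses are unique. By \eqref{eq:key} and \eqref{eq:lift}, the feasible set of \eqref{P} against $M_{-i}$ is therefore exactly $\{x_i^{(D,M_{-i})}:D\text{ is a menu}\}$. Hence $M_i$ is a best reply if and only if $x_i^M$ solves \eqref{P}, which proves part 1.

Suppose that $(M,\sigma_A)$ is a PBE with $x_i^M(T)=M_i$ for all $i$. The mechanisms $\phi_i^*:=x_i^M$ solve their programs by part 1, and they satisfy \eqref{UPR} with $o^t=x^M(t)$. So $M$ is induced. Conversely, if $M$ is induced by $(\phi_1^*,\dots,\phi_n^*)$, then \eqref{eq:lift} and uniqueness give $x_i^M=\phi_i^*$, whose range is $M_i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:outside}}

\begin{proof}
Define $\sigma_A$ and $y$ as in Appendix \ref{app:main}, with responses now taking values in $C(M)$. In both models, for every $d\in D\cup\{\underline o_i\}$,
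\[
v_i(d,t\mid M^*_{-i})=\max\{V(o,t):o\in C(D,M^*_{-i}),\ o_i=d\}.
\]
Since $y(t)$ maximizes $V(\cdot,t)$ on $C(D,M^*_{-i})$,
\[
v_i(y_i(t),t\mid M^*_{-i})\ge V(y(t),t)\ge v_i(d,t\mid M^*_{-i}).
\]
Taking $d=y_i(s)$ gives the incentive constraints, and taking $d=\underline o_i$ gives \eqref{IR}. So $y_i$ is feasible, and \eqref{eq:payoff} completes the proof.
\end{proof}

\section{Discussion of Measurability}\label{app:meas}

Feng's proof leaves measurability implicit, and under the same conventions Appendix \ref{app:main} is complete. This appendix is for readers who wish to impose it.

Let $T$ and $O_i$ be compact metric spaces, let $V$ and $u_i$ be Borel, and let each $u_i$ be bounded so that payoffs exist. Require mechanisms to be Borel maps and each $\sigma_A(M,\cdot)$ to be a Borel kernel. Let principal $i$ choose from any family of menus that contains $M_i^*$, and read the maximum defining $v_i$ as a supremum. Assume that some strategy $\sigma$ satisfies condition \ref{c:agent}, as must be the case if any PBE exists. The proof in Appendix \ref{app:main} then applies once its responses are chosen to be Borel. Two standard selection theorems provide this. In both, $Y$ is a Polish space.
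\begin{itemize}
\item A correspondence $\Gamma$ from $T$ to nonempty closed subsets of $Y$ has a Borel selection if $\{t:\Gamma(t)\cap G\ne\emptyset\}$ is Borel for every open $G$ \citep{krn1965}.
\item A Borel subset of $T\times Y$ whose $t$-sections are all nonempty has a universally measurable selection (Jankov--von Neumann; \citealp[Theorems 18.1 and 21.10]{kechris1995}).
\end{itemize}

\noindent\textbf{Off the path.} The support of $\sigma(M,t)$ meets an open set $G$ exactly when $\sigma(M,t)(G)>0$, which is a Borel condition on $t$. The first theorem gives a Borel selection $a^M(t)\in\supp\sigma(M,t)\subseteq B(M,t)$. Use $x^M:=a^M$ for $M\ne M^*$.

\medskip\noindent\textbf{On the path.} Consider the Borel set of all $(t,s_1,\dots,s_n)\in T\times T^n$ such that
\[
V(\phi_1^*(s_1),\dots,\phi_n^*(s_n),t)=V(a^{M^*}(t),t)
\quad\text{and}\quad
u_i(\phi_i^*(s_i),t)=u_i(\phi_i^*(t),t)\ \ \forall i.
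\]
Its $t$-sections are nonempty by \eqref{UPR}. The second theorem gives a selection $s(t)$, which agrees with a Borel map outside a Borel null set $Z$. Set $x_i^{M^*}(t):=\phi_i^*(s_i(t))$ for $t\notin Z$, and $x^{M^*}(t):=a^{M^*}(t)$ for $t\in Z$. This is a Borel response with $U_i(x_i^{M^*})=U_i(\phi_i^*)$ for all $i$, which is what \eqref{eq:payoff} requires.

\end{document}
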